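\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\ori}{\mathord{\circlearrowleft}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\disjunion}{\mathbin{\dot\cup}}

\title{Nine points not realizable by good covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of \'Agoston, Dam\'asdi, Keszegh and
P\'alv\"olgyi that the order type of some planar point set in general position
cannot be realized by a good cover, and hence cannot be realized by pairwise
intersecting convex sets. Our example has nine points. The obstruction is that
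the diagonals cut a convex quadrilateral into four parts, while the four sets
that represent its vertices can enclose only three holes.
\end{abstract}

\section{Introduction}

For three non-collinear points $a,b,c$ of the plane, let $\ori(abc)=1$ if they
are in counterclockwise order, and let $\ori(abc)=-1$ otherwise. These signs
form the \emph{order type} of a point set in general position. Order types are
examples of \emph{total 3-orders}, that is, of alternating $\pm1$-valued
functions on triples for which $\ori(abd)=\ori(bcd)=\ori(cad)=1$ forces
$\ori(abc)=1$. Such functions are the interior triple systems of \cite{Knuth}
and the generalized signotopes of \cite{BFSSS}.

Triples of sets can also be oriented. A \emph{good cover} is a family of
non-empty closed planar sets in which every non-empty intersection of one or
more members is contractible. Call a finite good cover \emph{holey} if any two
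of its members meet but no three do. A \emph{hole} of a closed planar set is a
bounded connected component of its complement. The union of three members
$A,B,C$ of a holey good cover has a single hole, their \emph{hollow} $H(ABC)$.
An \emph{$ABC$-loop} is a closed curve that runs
\[
\text{in $A$ from $C\cap A$ to $A\cap B$,}\quad
\text{then in $B$ to $B\cap C$,}\quad
\text{then in $C$ back to its start.}
\]
The \emph{orientation} $\ori(ABC)$ is the winding number of an $ABC$-loop around
a point of $H(ABC)$. A holey good cover \emph{realizes} a total 3-order if its
members can be matched with the elements of the 3-order so that all orientations
agree.\footnote{Three sets with a common point get orientation $0$, and the
orientation is undefined if two of the sets are disjoint. Thus a good cover that
realizes a finite total 3-order has to be holey.}

For convex sets this orientation was introduced by \cite{convex}, building on a
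lemma of \cite{JKLPT}. They showed that convex sets cannot realize the
degenerate order type of the vertices and the center of a square.
\cite{goodcovers} extended the definition to good covers, which do realize that
example, and proved that some order type in general position is not realizable
even by good covers. Their proof replaces the sets by topological trees, passes
to Y-shapes with the help of a bound on tangencies, and then passes to T-shapes,
whose order types can be described. The last two steps repeatedly replace points
by large clusters, so the final point set is very large. We reprove their
theorem with a small explicit example.

\begin{thm}\label{thm:main}
There is a total 3-order that is realizable by points but not by good covers.
In fact, the order type of the nine points in Figure~\ref{fig:nine} is not
realizable by good covers, and in particular not by convex sets.
\end{thm}

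\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.75cm,y=0.4cm]
  \coordinate (a) at (-6,0);  \coordinate (b) at (6,0);
  \coordinate (c) at (3,6);   \coordinate (d) at (-3,6);
  \coordinate (e) at (0,16);
  \coordinate (p1) at (0.4,1.4);  \coordinate (p2) at (2.8,3.7);
  \coordinate (p3) at (-0.4,5.3); \coordinate (p4) at (-3.1,3.4);
  \fill[black!8] (a)--(b)--(c)--(d)--cycle;
  \draw (a)--(b)--(c)--(d)--cycle (a)--(c) (b)--(d);
  \draw[dashed,black!60] (a)--(e)--(b) (c)--(e)--(d);
  \foreach \v in {a,b,c,d,e,p1,p2,p3,p4} \fill (\v) circle (1.8pt);
  \node[left] at (a) {$a$};         \node[right] at (b) {$b$};
  \node at (2.4,6.6) {$c$};         \node at (-2.4,6.7) {$d$};
  \node[above] at (e) {$e$};
  \node[right] at (p1) {$p_1$};     \node[right] at (p2) {$p_2$};
  \node[right] at (p3) {$p_3$};     \node[right] at (p4) {$p_4$};
\end{tikzpicture}
\caption{A convex quadrilateral $abcd$ in a triangle $abe$, with one point in
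each of the four parts cut out by its diagonals.}
\label{fig:nine}
\end{figure}

The proof counts holes. In a realization, each of the points $p_1,\dots,p_4$
would force a separate hole in the union of the sets representing $a,b,c,d$, but
this union has at most three holes. We work with the given sets, without
redrawing them and without assuming that they are bounded or have tame
boundaries. From topology we need only winding numbers, homotopy lifting and the
Tietze extension theorem.

Section~\ref{sec:winding} expresses winding numbers through logarithms.
Section~\ref{sec:holes} derives three lemmas on holes and hollows, and
Section~\ref{sec:main} combines them to prove Theorem~\ref{thm:main}.
Section~\ref{sec:open} discusses what remains open.

\section{Good covers and winding numbers}\label{sec:winding}

Fix a holey good cover and identify the plane with $\CC$. By a \emph{logarithm}
of a function $f$ on a set $X$ we mean a continuous $g\colon X\to\CC$ with
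$f=\exp g$ on $X$.

Let $f$ be continuous and nowhere zero on the union of some members of the
cover. Each of these members $A$ is contractible, so
$f\colon A\to\CC\setminus\{0\}$ is homotopic to a constant. Lifting the homotopy
through the covering map $\exp$ \citep[Proposition~1.30]{Hatcher} gives a
logarithm $g_A$ of $f$ on $A$. On the connected set $A\cap B$ the function
$(g_A-g_B)/(2\pi i)$ is continuous and integer-valued, so it is a constant
$n_{AB}=-n_{BA}$.

For an $ABC$-loop $\gamma$, denote the winding number of $f\circ\gamma$ around
$0$ by $w_f(ABC)$. Adding up the changes of $g_A,g_B,g_C$ along the three parts
of $\gamma$, we get
\begin{equation}\label{eq:wind}
w_f(ABC)=n_{AB}+n_{BC}+n_{CA}.
\end{equation}
In particular, the choice of the loop does not matter. When $f(z)=z-y$, we write
$w_y$ for $w_f$; this is the winding number of the loop around $y$.

The next lemma is a classical form of the argument principle, going back to
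\cite{Borsuk} and \cite{Eilenberg}, as does the use of logarithms to study
separation in the plane. We include its short proof.

\begin{lem}\label{lem:log}
Let $W$ be a bounded open set, let $y\in W$, and let $f(z)=(z-y)^k u(z)$, where
$k\ne0$ is an integer and $u$ is continuous and nowhere zero on $\overline W$.
Then $f$ has no logarithm on $\partial W$.
\end{lem}

\begin{proof}
Suppose that $g$ is such a logarithm, and extend it continuously to $\CC$ by
Tietze's theorem. Define $h=f\exp(-g)$ on $\overline W\setminus\{y\}$ and $h=1$
on $\CC\setminus W$. The two definitions agree on $\partial W$, so $h$ is
continuous and nowhere zero on $\CC\setminus\{y\}$. Hence the winding number of
$h$ along the circle $|z-y|=r$ does not depend on $r$. For large $r$ it is $0$.
For small $r$ it is $k$, since $u\exp(-g)$ is continuous and nowhere zero on the
whole disk $|z-y|\le r$. This is a contradiction.
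\end{proof}

\section{Holes and hollows}\label{sec:holes}

First we bound the number of holes. The nerve of $m$ members of the cover is the
complete graph $K_m$, which has $\binom{m-1}{2}$ independent cycles. Counting
holes through the nerve is a standard technique, see for example \cite{ACDG};
here a direct argument suffices.

\begin{lem}\label{lem:count}
The union $U$ of $m\ge3$ members of a holey good cover has at most
$\binom{m-1}{2}$ holes.
\end{lem}

\begin{proof}
Let $r=\binom{m-1}{2}$, and suppose that $y_0,\dots,y_r$ lie in distinct holes
$W_0,\dots,W_r$. Fix one of the $m$ sets, $D$, and for each pair $A,B$ of the
others consider the equation
\[
\sum_{j=0}^{r}k_j\,w_{y_j}(ABD)=0 .
\]
These $r$ equations in $r+1$ unknowns have a non-zero integer solution, say with
$k_0\ne0$. Put $f(z)=\prod_j(z-y_j)^{k_j}$. Winding numbers add when functions
are multiplied, so $w_f(ABD)=0$ for every pair $A,B$.

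Take a logarithm of $f$ on each of the $m$ sets. By adding an integer multiple
of $2\pi i$ to $g_A$ we can arrange that $n_{AD}=0$ for every $A\ne D$. Then
\eqref{eq:wind} gives $n_{AB}=0$ for all other pairs as well. Since the sets are
closed, the functions $g_A$ fit together to a logarithm of $f$ on
$U\supseteq\partial W_0$. As $y_1,\dots,y_r\notin\overline{W_0}$, this
contradicts Lemma~\ref{lem:log}.
\end{proof}

For $m=3$ this recovers the uniqueness of the hollow. For $m=4$ it says that
there are at most three holes.

Call a point of the plane \emph{free} if it lies in no member of the cover, and
let $F(ABC)$ be the set of free points of $H(ABC)$. This set does not depend on
the order of $A,B,C$.

\begin{lem}\label{lem:free}
Every hollow contains a free point, i.e., $F(ABC)\ne\emptyset$.
\end{lem}

\begin{proof}
Write $H=H(ABC)$, pick $y\in H$, and choose logarithms $g_A,g_B,g_C$ of $z-y$
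with $n_{AC}=n_{BC}=0$. If $\partial H$ avoided $A\cap B$, they would fit
together to a logarithm on $\partial H\subseteq A\cup B\cup C$, contrary to
Lemma~\ref{lem:log}. So there is a point $x\in\partial H\cap A\cap B$. No third
member of the cover contains $x$. As the members are closed and finite in
number, some neighborhood of $x$ meets none of them except $A$ and $B$. Any
point of $H$ in this neighborhood is free.
\end{proof}

Finally, an interior point cuts a triangle into three triangles, and hollows
behave in the same way. For topological trees a statement of this kind appears
in \citet[Section~2]{goodcovers}. Restricting it to free points makes it an
immediate consequence of \eqref{eq:wind}.

\begin{lem}\label{lem:split}
If $\ori(ABC)=\ori(ABD)=\ori(BCD)=\ori(CAD)=1$, then
\[
F(ABC)=F(ABD)\disjunion F(BCD)\disjunion F(CAD).
\]
\end{lem}

\begin{proof}
For every free point $y$, equation \eqref{eq:wind} gives
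\[
w_y(ABC)=w_y(ABD)+w_y(BCD)+w_y(CAD).
\]
Each of the four terms is $1$ if $y$ is in the respective hollow. Otherwise it
is $0$, as then $y$ lies in an unbounded connected set that avoids the loop.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let
\[
a=(-6,0),\quad b=(6,0),\quad c=(3,6),\quad d=(-3,6),\quad e=(0,16).
\]
The diagonals cut the quadrilateral $abcd$ into four triangles. Pick
$p_1,p_2,p_3,p_4$ inside the triangles with sides $ab,bc,cd,da$, respectively,
so that the nine points are in general position; see Figure~\ref{fig:nine}.
Suppose that a good cover realizes their order type, and denote the set that
represents a point by the corresponding capital letter. Lemma~\ref{lem:split}
applies whenever one of the points is inside the triangle spanned by three
others.

Since $c$ is inside $abe$, the sets $F(ABC)$ and $F(ACE)$ are disjoint. Since
$d$ is inside $ace$, we have $F(ACD)\subseteq F(ACE)$. Arguing symmetrically
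with $d$ inside $abe$ and $c$ inside $bde$, we obtain
\begin{equation}\label{eq:disjoint}
F(ABC)\cap F(ACD)=\emptyset\qquad\text{and}\qquad F(ABD)\cap F(BCD)=\emptyset .
\end{equation}

The point $p_1$ is inside both $abc$ and $abd$, and similarly each $p_j$ is
inside two of the triangles spanned by $a,b,c,d$. Thus Lemmas~\ref{lem:free}
and~\ref{lem:split} give points
\begin{align*}
y_1&\in F(ABP_1)\subseteq F(ABC)\cap F(ABD),\\
y_2&\in F(BCP_2)\subseteq F(ABC)\cap F(BCD),\\
y_3&\in F(CDP_3)\subseteq F(ACD)\cap F(BCD),\\
y_4&\in F(DAP_4)\subseteq F(ACD)\cap F(ABD).
\end{align*}
By \eqref{eq:disjoint}, each $y_j$ lies in exactly two of the hollows $H(ABC)$,
$H(ACD)$, $H(ABD)$, $H(BCD)$, and no two of the $y_j$ lie in the same two.

Let $W_j$ be the component of $\CC\setminus(A\cup B\cup C\cup D)$ that contains
$y_j$. It is connected and avoids $A,B,C,D$, so it is contained in both of the
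hollows that contain $y_j$. Hence $W_1,\dots,W_4$ are bounded and pairwise
distinct. So $A\cup B\cup C\cup D$ has at least four holes, contradicting
Lemma~\ref{lem:count}. \qed

\begin{rem}
The point $e$ is used only for \eqref{eq:disjoint}. It prevents a closed walk
through $A,B,C,D$ from winding twice around a free point. Four sets on their own
can wind twice, see \citet[Figure~3(b)]{goodcovers}.
\end{rem}

\section{Open problems}\label{sec:open}

\cite{goodcovers} asked for the least size of a point set in general position
whose order type is not realizable by good covers. The examples in their
Sections~3 and~4 realize each order type on six points by curves or by T-shapes.
Together with Theorem~\ref{thm:main}, this leaves the values $7$, $8$ and $9$.

\begin{prob}
Is the order type of every set of seven, or even eight, points in general
position realizable by good covers?
\end{prob}

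\begin{prob}
Which order types of points in general position are realizable by good covers?
Are they characterized by finitely many forbidden subconfigurations?
\end{prob}

\end{document}
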